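\documentclass[12pt,a4paper,twoside]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\V}[1]{\mathbf{#1}}
\newcommand{\x}{\V{x}}
\newcommand{\p}{\V{p}}
\newcommand{\kk}{\V{k}}
\newcommand{\PP}{\V{P}}
\newcommand{\QQ}{\V{Q}}
\newcommand{\vs}{\boldsymbol{\sigma}}
\newcommand{\vxi}{\boldsymbol{\xi}}
\newcommand{\Fock}{\mathscr{F}}
\newcommand{\core}{\mathscr{D}}
\newcommand{\dom}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Eel}{E^{\mathrm{el}}_\gamma}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\SP}[2]{\langle\,#1\,|\,#2\,\rangle}
\newcommand{\J}[1]{\langle #1\rangle}
\newcommand{\spec}{\operatorname{spec}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newtheorem{theorem}{Theorem}[section]
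\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Multiplicity of ground states in relativistic QED]{Multiplicity of ground states of hydrogen-like atoms in relativistic QED:\\ The semi-relativistic Pauli-Fierz operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The semi-relativistic Pauli-Fierz operator of a hydrogen-like atom is known to have an evenly degenerate ground state energy. We prove that the multiplicity is exactly two whenever $e^2\ln^6(3+\Lambda)$ is below a universal constant, where $e^2$ is the fine-structure constant and $\Lambda$ the ultra-violet cut-off. The result holds for all Coulomb coupling constants in $(0,2/\pi]$, the critical one included. In the same range the binding energy agrees with that of the electronic operator up to a small relative error, although the self-energy may be exponentially large in an inverse power of $e$.
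\end{abstract}

\maketitle

\section{Introduction}

\noindent
An atom coupled to the quantized electromagnetic field has a ground state, even though its lowest energy is not separated from the rest of the spectrum. In non-relativistic quantum electrodynamics (QED) this was shown in \cite{BFS} for weak coupling, and in \cite{GLL} for all values of the fine-structure constant, $e^2$, and of the ultra-violet cut-off, $\Lambda$. It is natural to ask next how many ground states there are. For an electron with spin there are at least two, by Kramers' theorem \cite{LMS}, but no positivity argument bounds their number from above. Hiroshima and Spohn \cite{HSp} proved that there are exactly two when $e$ is small in terms of $\Lambda$ and of the exterior potential; see also \cite{Hi05}. They do so by estimating the overlap of a ground state with the unperturbed ones.

We study this question for the semi-relativistic Pauli-Fierz operator
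\begin{equation}\label{def-H}
H_\gamma:=\sqrt{(\vs\cdot(-i\nabla+\V{A}))^2+1}-\frac{\gamma}{|\x|}+H_f\,.
\end{equation}
K\"onenberg, Matte, and Stockmeyer \cite{KMS1} proved that the bottom of its spectrum is an evenly degenerate eigenvalue, for all $e,\Lambda>0$ and $0<\gamma<2/\pi$. Existence at the critical value $\gamma=2/\pi$ is due to K\"onenberg and Matte \cite{KM1}. In the spinless model the ground state is unique \cite{Hi14}. With spin, exact two-fold degeneracy is known for the free electron at fixed total momentum, for $e$ small depending on $\Lambda$ \cite{KM2}. We know of no corresponding result for the atom \eqref{def-H}.

Our main theorem says that the multiplicity is exactly two, for every $\gamma\in(0,2/\pi]$, provided that $e\ln^3(3+\Lambda)$ is below a universal constant. Thus $\Lambda$ may be as large as $\exp(c\,e^{-1/3})$. We also determine the binding energy up to a small relative error. The non-perturbative upper bounds on binding energies in related models \cite{LL} grow like powers of $\Lambda$. One expects two-fold degeneracy for all $e$ and $\Lambda$. We do not prove this; outside the stated range the question remains open.

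Ordinary perturbation theory does not reach this range, for three reasons. The self-energy of the electron grows linearly in $\Lambda$ \cite{KM3}, and it has to be cancelled with an error smaller than the binding energy. The gap of the electronic operator is of order $\gamma^2$, which is $Z^2e^4$ for a nucleus of charge $Z$, and we allow it to be arbitrarily small. Finally, at $\gamma=2/\pi$ no fraction of the kinetic energy can be spared.

As in Pizzo's method \cite{Pi,KM2}, we compare operators with different infra-red cut-offs. Our comparison uses no spectral gap and no localization, and its constants do not depend on $\gamma$. It shows that ground states are close to the photon vacuum. The main work is then a lower bound on the mass shell, valid at all momenta. It rests on approximate zero modes of the Dirac operator at total momentum zero. To construct them we regard $\V{A}$ as a Gaussian random field and remove it scale by scale. The use of concentration of measure to control such correctors comes from stochastic homogenization \cite{GO}; other scale-critical problems are treated in \cite{ABK,GR}.

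\smallskip

\noindent
{\em Plan of the article.} Section~\ref{sec-model} contains the model and the results. Operators with different infra-red cut-offs are compared in Section~\ref{sec-Dirac}, and the photon content of low-lying states is estimated in Section~\ref{sec-photon}. The mass shell is treated in Section~\ref{sec-shell} and the atom in Section~\ref{sec-mult}. The construction of the approximate zero modes is postponed to Section~\ref{sec-zero}. An appendix supplies two bounds on the electronic operator.

\section{Definition of the model and main results}\label{sec-model}

\noindent
We use the units and conventions of \cite{KMS1}. Let $\Fock$ be the bosonic Fock space over $L^2(\RR^3\times\ZZ_2,dk)$, $k=(\kk,\lambda)$. Its vacuum is $\Omega$, and $P_\Omega$ is the projection onto $\Omega$. Let $\mathscr{C}_0\subset\Fock$ consist of the vectors with finitely many non-zero components, all bounded and compactly supported. The Hilbert space is $L^2(\RR^3,\CC^2)\otimes\Fock$, and $\core$ denotes the algebraic tensor product $C_0^\infty(\RR^3,\CC^2)\otimes\mathscr{C}_0$. With the usual real, transverse polarization vectors $\boldsymbol{\varepsilon}(k)$ we put
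\begin{equation}\label{def-A}
\V{g}(k):=-e\,\frac{1_{\{|\kk|\le\Lambda\}}}{2\pi|\kk|^{1/2}}\,\boldsymbol{\varepsilon}(k)\,,\qquad
\V{A}(\x):=a^\dagger(e^{-i\kk\cdot\x}\V{g})+a(e^{-i\kk\cdot\x}\V{g})\,,
\end{equation}
and $\p:=-i\nabla_\x$, $H_f:=d\Gamma(|\kk|)$, $\p_f:=d\Gamma(\kk)$. The operator $\vs\cdot(\p+\V{A})$ is essentially self-adjoint on $\core$. For $\gamma\in[0,2/\pi]$, the operator \eqref{def-H} is bounded below on $\core$ \cite{MS}, and $H_\gamma$ denotes its Friedrichs extension. We set
$$
E_\gamma:=\inf\spec H_\gamma\,,\qquad\Sigma:=\inf\spec H_0\,.
$$
The mass shell of the free electron is
$$
E(\PP):=\inf\spec\Big(\sqrt{(\vs\cdot(\PP-\p_f+\V{A}(\V{0})))^2+1}+H_f\Big),\qquad\PP\in\RR^3.
$$
We write $\J{s}:=(1+|s|^2)^{1/2}$ and
$$
t(\PP):=\J{\PP}-1\,,\qquad\tau(\PP):=\frac{t(\PP)}{\ln^2(2+|\PP|)}\,.
$$
The electronic operator is the Friedrichs extension $h_\gamma$ of $t(\p)-\gamma/|\x|$ in $L^2(\RR^3)$. Its lowest eigenvalue, $\Eel\le-\gamma^2/2$, is simple, and $P_\gamma^{\mathrm{el}}$ denotes the corresponding projection; see Lemma~\ref{le-el}.

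We take the following facts from the literature.

\begin{proposition}\label{prop-known}
Let $e,\Lambda>0$ and $\gamma\in(0,2/\pi]$. Then $E_\gamma$ is an eigenvalue of $H_\gamma$ of multiplicity at least two, and $\Sigma-E_\gamma\ge|\Eel|$.
\end{proposition}

\begin{proof}
Existence is the main result of \cite{KMS1}, for $\gamma<2/\pi$, and of \cite{KM1}, for $\gamma=2/\pi$. The degeneracy follows from Kramers' theorem \cite{MiSp,KMS1}. The inequality is stated in \cite[Proposition~3.1(i)]{KM1} and goes back to \cite{HSa}.
\end{proof}

\noindent
Throughout the article
\begin{equation}\label{def-kappa}
\Lambda_*:=3+\Lambda\,,\qquad\ell:=\ln\Lambda_*\,,\qquad\kappa:=e\,\ell^3,\qquad\beta:=e\,\ell^{3/2}.
\end{equation}
The letters $c$ and $C$ stand for universal positive constants that may change from line to line. There is a universal $\kappa_0>0$ for which the following three theorems hold.

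\begin{theorem}[{\bf Multiplicity of ground states}]\label{thm-mult}
Let $e,\Lambda>0$ satisfy $\kappa\le\kappa_0$, and let $\gamma\in(0,2/\pi]$. Then $E_\gamma$ is an exactly two-fold degenerate eigenvalue of $H_\gamma$. Its eigenprojection $\Pi_\gamma$ obeys
\begin{equation}\label{eq-proj}
\big\|\Pi_\gamma-P^{\mathrm{el}}_\gamma\otimes1_{\CC^2}\otimes P_\Omega\big\|\le C\,\kappa^{1/10}.
\end{equation}
\end{theorem}

\begin{theorem}[{\bf Binding energy}]\label{thm-binding}
Under the same assumptions,
$$
|\Eel|\le\Sigma-E_\gamma\le(1+C\,\kappa^{1/5})\,|\Eel|\,.
$$
\end{theorem}

\begin{theorem}[{\bf Mass shell}]\label{thm-shell}
If $\kappa\le\kappa_0$, then
$$
E(\PP)-\Sigma\ge t(\PP)-C\,\kappa^{1/5}\,\tau(\PP)\,,\qquad\PP\in\RR^3.
$$
\end{theorem}

\begin{proof}
Theorem~\ref{thm-shell} is proved in Section~\ref{sec-shell}. The other two are deduced from it in Section~\ref{sec-mult}.
\end{proof}

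\begin{remark}
(i) Both projections in \eqref{eq-proj} commute with rotations and with the space reflection. Hence the ground states form one doublet with total angular momentum $1/2$ and even parity.

\smallskip

\noindent
(ii) In Theorem~\ref{thm-binding} only the upper bound is new. In Theorem~\ref{thm-shell} the logarithm in $\tau$ is what allows us to reach $\gamma=2/\pi$.

\smallskip

\noindent
(iii) We have not computed $\kappa_0$, so we make no claim about the physical value $e^2\approx1/137$. Nor do we claim that the powers of $\ell$ and $\kappa$ are optimal.
\end{remark}

\noindent
From now on we assume $\kappa\le\kappa_0$, and we decrease $\kappa_0$ finitely many times. The quadratic form of an operator $T$ is written $T[\phi]$.

\section{The Dirac operator}\label{sec-Dirac}

\subsection{Infra-red cut-offs and fiber decompositions}

\noindent
For $m\ge0$, let $\V{A}_m$ be given by \eqref{def-A} with $1_{\{|\kk|>m\}}\V{g}$ in place of $\V{g}$, and let $D_m:=\vs\cdot(\p+\V{A}_m)$. The facts recalled in Section~\ref{sec-model} on self-adjointness and semi-boundedness apply also to $D_m$ and
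$$
H_{\gamma,m}:=\J{D_m}-\gamma/|\x|+H_f\,,\qquad\gamma\in[0,2/\pi]\,;
$$
see \cite[\S3.1]{KMS1}. We put $E_{\gamma,m}:=\inf\spec H_{\gamma,m}$, $\Sigma_m:=E_{0,m}$, and $K_{\gamma,m}:=H_{\gamma,m}-E_{\gamma,m}$.

Let $U:=e^{i\p_f\cdot\x}$. After a Fourier transformation in $\x$, the operator $UK_{0,m}U^*$ is the direct integral of
$$
K_m(\PP):=\J{D_m(\PP)}+H_f-\Sigma_m\,,\qquad D_m(\PP):=\vs\cdot(\PP-\p_f+\V{A}_m(\V{0}))\,;
$$
see \cite[\S4.3]{KMS1}. Here $D_m(\PP)$ is essentially self-adjoint on $\CC^2\otimes\mathscr{C}_0$, and $K_m(\PP)$ has the form domain $\dom(H_f^{1/2})$. Form inequalities between the operators $K_{0,m}$ extend by continuity from $\core$ to $\dom(|\p|)\cap\dom(H_f)$. They therefore hold in almost every fiber. Since $K_m(\PP)[\phi]$ is continuous in $\PP$, by Lemma~\ref{le-exp} below, they hold in every fiber. In particular, $K_m(\PP)\ge0$.

We split $\Fock=\Fock_m^>\otimes\Fock_m^<$ according to $|\kk|>m$ or $|\kk|\le m$, and mark operators on the two factors by superscripts. Then
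\begin{equation}\label{split}
K_{\gamma,m}=K^>_{\gamma,m}+H_f^<\,,\qquad K_m(\PP)=K_m^>(\PP-\p_f^<)+H_f^<\,,
\end{equation}
where $K^>_{\gamma,m}\ge0$ and $K_m^>(\PP)\ge0$ are the restrictions to the vacuum sector of $\Fock_m^<$.

Finally, identify one-photon states with transverse vector fields and let $\mathcal{P}$ be the second quantization of $\V{f}(\kk)\mapsto-\V{f}(-\kk)$. This unitary involution fixes $\Omega$ and $H_f$ and reverses $\p_f$ and $\V{A}_m(\V{0})$. Hence
\begin{equation}\label{parity}
\mathcal{P}\,K_m^>(\PP)\,\mathcal{P}=K_m^>(-\PP)\,.
\end{equation}

\subsection{Expansion of the square root}

\noindent
Let $D$ be self-adjoint, $R_y:=(D-i\J{y})^{-1}$, and $\mathcal{R}_y:=(D^2+\J{y}^2)^{-1}$. The derivative of $\J{D}$ in the direction $W$ is the form
\begin{align}
J(W)&:=\frac{1}{\pi i}\int_0^\infty\big(R_yWR_y-R_y^*WR_y^*\big)\,\frac{y^2\,dy}{\J{y}}\label{def-J}\\
&\phantom{:}=\frac2\pi\int_0^\infty\big(D\mathcal{R}_yW\mathcal{R}_y+\mathcal{R}_yWD\mathcal{R}_y\big)\,y^2\,dy\,.\nonumber
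\end{align}
We set $\vartheta(s):=s\ln(1+s)$ and note that
\begin{equation}\label{theta}
\vartheta(bs)\le\max\{b,b^2\}\,\vartheta(s)\,,\qquad b,s\ge0\,.
\end{equation}

\begin{lemma}\label{le-exp}
Let $D$, $D'$, and $w\ge0$ be self-adjoint, with $w$ commuting with $D$. Let $W$ be symmetric on $\dom(w)$ with $\|W\phi\|\le\|w\phi\|$, and assume that $D'$ extends $D+W$. Then, for all normalized $\phi\in\dom(|D|^{1/2})\cap\dom(|D'|^{1/2})\cap\dom(w)$ and $Y\ge2$,
\begin{align}
|J(W)[\phi]|&\le C\,\|w\phi\|\,\big(\ln Y+Y^{-1/2}\,\||D|^{1/2}\phi\|\big)\,,\label{exp1}\\
\big|\big(\J{D'}-\J{D}-J(W)\big)[\phi]\big|&\le C\,\vartheta(\|w\phi\|)\,.\label{exp2}
\end{align}
If $W$ is bounded, then
\begin{equation}\label{exp3}
\big\|\J{D+W}-\J{D}-J(W)-Z(W)\big\|\le C\,\|W\|^3,
\end{equation}
where $Z(W)$ is quadratic in $W$ and $\|Z(W)\|\le C\|W\|^2$.
\end{lemma}

\begin{proof}
Put $s:=\|w\phi\|$. By \eqref{def-J}, $|J(W)[\phi]|\le Cs\int_0^\infty\|D\mathcal{R}_y\phi\|\,dy$. We bound the integrand by $\J{y}^{-1}$ for $y\le Y$, and by $y^{-3/2}\||D|^{1/2}\phi\|$ for $y>Y$. This gives \eqref{exp1}.

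Let $R'_y$ be the resolvent of $D'$. The spectral calculus yields
\begin{equation}\label{int-rep}
\big(\J{D'}-\J{D}\big)[\phi]=-\frac2\pi\int_0^\infty\Im\SP{\phi}{(R_y'-R_y)\phi}\,\frac{y^2\,dy}{\J{y}}\,,
\end{equation}
and the resolvent identity yields
$$
\SP{\phi}{(R_y'-R_y)\phi}=-\SP{WR_y^*\phi}{R_y\phi}+\SP{WR_y^*\phi}{(R_y-R_y')\phi}\,.
$$
The first term produces $J(W)[\phi]$. For the second we use $\|WR_y^*\phi\|\le s/\J{y}$ and $\|(R_y-R_y')\phi\|\le\min\{2/\J{y},s/\J{y}^2\}$. Then \eqref{exp2} follows from
\begin{equation}\label{log-int}
\int_0^\infty\min\{2/\J{y},s/\J{y}^2\}\,dy\le C\ln(1+s)\,.
\end{equation}
For bounded $W$ we expand $R'_y$ in \eqref{int-rep} to second order. The remainder has norm at most $\|W\|^3\J{y}^{-4}$, which proves \eqref{exp3}.
\end{proof}

\subsection{Comparison between different infra-red cut-offs}

\noindent
With a sufficiently large universal constant $C_0$, set
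$$
\epsilon(m):=C_0\,e\,\ln(2+m)\,\min\{m,1,\Lambda_*/m\}^{1/2},\qquad m>0\,.
$$
Then, for all $m>0$,
\begin{equation}\label{eps}
\epsilon(m)\le Ce\ell\le\tfrac12\,,\qquad\epsilon(m)\ln^2(2+m)\le C\kappa\,,\qquad\sum_{j\in\ZZ}\epsilon(2^jm)^2\le C\beta^2.
\end{equation}

\begin{proposition}\label{prop-comp}
Let $0\le m'<m$, $\gamma\in[0,2/\pi]$, and $\PP\in\RR^3$. Then $|E_{\gamma,m'}-E_{\gamma,m}|\le\epsilon(m)\,m$, and
\begin{align}
\pm(K_{\gamma,m'}-K_{\gamma,m})&\le\epsilon(m)\,(K_{\gamma,m}+m)\,,\label{comp}\\
\pm(K_{m'}(\PP)-K_m(\PP))&\le\epsilon(m)\,(K_m(\PP)+m)\,.\label{comp-P}
\end{align}
In each line the two operators have the same form domain.
\end{proposition}

\begin{proof}
It suffices to prove
\begin{equation}\label{comp0}
\pm(H_{\gamma,m'}-H_{\gamma,m})\le\tfrac12\,\epsilon(m)\,(K_{\gamma,m}+m)\quad\text{on }\core\,.
\end{equation}
Indeed, this implies $|E_{\gamma,m'}-E_{\gamma,m}|\le\epsilon(m)m/2$, hence \eqref{comp}, and hence \eqref{comp-P}. We abbreviate
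\begin{gather*}
D:=D_m\,,\qquad K^>:=K^>_{\gamma,m}\,,\qquad\Theta:=H_f^<+m\,,\qquad L:=\ln(2+m)\,,\\
\cK:=K^>+L\,\Theta\,,\qquad\ee:=e\min\{1,\Lambda_*/m\}^{1/2}\le1\,.
\end{gather*}
The operator $\Theta$ commutes with $D$ and $K^>$, and $K^>+\Theta=K_{\gamma,m}+m$.

\smallskip

\noindent
{\em Step 1: The remainder.} Let $W:=\vs\cdot(\V{A}_{m'}-\V{A}_m)$. We have
\begin{equation}\label{g-int}
\int_{|\kk|\le m}|\V{g}(k)|^2\,|\kk|^{-1}\,dk\le C\,\ee^2m\,.
\end{equation}
The standard bounds on $a$ and $a^\dagger$ thus give $\|W\phi\|\le\|w\phi\|$ with $w:=C\ee\,(m\Theta)^{1/2}$. Since $D_{m'}$ is essentially self-adjoint on $\core$, it extends the symmetric operator $D+W$ defined on $\dom(D)\cap\dom(w)$. Let $\phi\in\core$ be normalized. By \eqref{exp2}, \eqref{theta}, and $\Theta\ge m$,
\begin{equation}\label{rem}
\big|(H_{\gamma,m'}-H_{\gamma,m}-J(W))[\phi]\big|\le C\,\ee\,\ln(1+m)\,\Theta[\phi]\,.
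\end{equation}

\noindent
{\em Step 2: The velocity.} Let $v_j:=J(\sigma_j)$ and $\vxi\in\RR^3$. Conjugation with $e^{i\vxi\cdot\x}$ replaces $D$ by $D+\vs\cdot\vxi$ and does not change the other terms of $K^>$. So \eqref{exp2} gives
$$
0\le e^{-i\vxi\cdot\x}K^>e^{i\vxi\cdot\x}\le K^>+\vxi\cdot\V{v}+C\vartheta(|\vxi|)\,.
$$
Using both signs of $\vxi$ we obtain
\begin{equation}\label{boost}
\pm\,\vxi\cdot\V{v}\le K^>+C\vartheta(|\vxi|)\,,\qquad e^{-i\vxi\cdot\x}K^>e^{i\vxi\cdot\x}\le2K^>+C\vartheta(|\vxi|)\,.
\end{equation}
These inequalities do not involve the factor $\Fock_m^<$, on which $\Theta$ is a multiplication operator. We may therefore let $\vxi$ depend on $\Theta$. For $|\vxi|^2=(1+m)\Theta$, we have $\vartheta(|\vxi|)\le CL\Theta$ by \eqref{theta}. The first bound in \eqref{boost} and polarization then show that
\begin{equation}\label{v-bd}
|\SP{\phi_1}{v_j\,\phi_2}|\le C\,(1+m)^{-1/2}\,\|\cK^{1/2}\phi_1\|\,\|\cK^{1/2}\Theta^{-1/2}\phi_2\|\,.
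\end{equation}
The second one shows that $e^{-i\kk\cdot\x}\cK e^{i\kk\cdot\x}\le C\cK$, for $|\kk|\le m$.

\smallskip

\noindent
{\em Step 3: The linear term.} For $|\kk|\le m$, the annihilation operator $a(k)$ commutes with $R_y$. Hence
$$
J(W)[\phi]=2\Re\int_{m'<|\kk|\le m}\SP{\phi}{J\big(\vs\cdot\V{g}(k)\,e^{i\kk\cdot\x}\big)\,a(k)\,\phi}\,dk\,.
$$
We have $\|e^{i\kk\cdot\x}R_ye^{-i\kk\cdot\x}-R_y\|\le\min\{2/\J{y},|\kk|/\J{y}^2\}$, and likewise for $R_y^*$. So \eqref{def-J} and \eqref{log-int} imply
$$
\big\|J(\sigma_je^{i\kk\cdot\x})-v_j\,e^{i\kk\cdot\x}\big\|\le C\ln(1+|\kk|)\,.
$$
In a sector containing a photon with $|\kk|\le m$ we have $\Theta-|\kk|\ge\Theta/2$. Consequently,
$$
\int_{|\kk|\le m}|\kk|\,\|\cK^{1/2}\Theta^{-1/2}a(k)\phi\|^2\,dk\le\big(H_f^<\,(2K^>\Theta^{-1}+L)\big)[\phi]\le2\,\cK[\phi]\,.
$$
Now Step~2, \eqref{g-int}, and the Cauchy-Schwarz inequality give
$$
|J(W)[\phi]|\le C\,\ee\,\Big(\frac{m}{1+m}\Big)^{1/2}\cK[\phi]+C\,\ee\,\ln(1+m)\,\Theta[\phi]\,.
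$$
Together with \eqref{rem} and $\ln(1+m)\le CL\min\{m,1\}^{1/2}$ this proves \eqref{comp0}.
\end{proof}

\section{Photon bounds}\label{sec-photon}

\noindent
The comparison estimate shows that approximate eigenvectors of low energy rarely contain a photon in any given dyadic shell. No information on the position of the electron is needed.

\begin{lemma}\label{le-photon}
(i) Let $\gamma\in(0,2/\pi]$ and let $\phi$ be a normalized ground state of $H_\gamma$. Then $\|(1-P_\Omega)\phi\|\le C\beta$.

\smallskip

\noindent
(ii) Let $m>0$, $\PP\in\RR^3$, $0\le z\le m/4$, and let $\phi\in\dom(K_m^>(\PP))$ be normalized. Then
$$
\|(1-P_\Omega)\phi\|\le C\beta+C\,\|(K_m^>(\PP)-z)\phi\|/m\,.
$$
(iii) For every $m>0$, we have $K_m^>(\V{0})\ge m/4$ on the subspace $\{\mathcal{P}=-1\}$.
\end{lemma}

\begin{proof}
In case (i) put $K:=K_{\gamma,0}$, $z:=0$, and $\widetilde K_n:=K_{\gamma,n}$, where $n$ runs through the numbers $2^j$, $j\in\ZZ$. In case (ii) put $K:=K_m(\PP)$ and $\widetilde K_n:=K_n(\PP)$, where $n=2^jm$, $j\ge1$, and tensor $\phi$ with the vacuum of $\Fock_m^<$. Let $\rho:=\|(K-z)\phi\|$. In case (ii) we may assume $\rho\le m$. In both cases $z\le n/8$ and $\rho\le n$.

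Let $\Pi^{(n)}$ project onto the states with at least one photon in the shell $n/2<|\kk|\le n$. By \eqref{split} it commutes with $\widetilde K_n$, and $\widetilde K_n\ge n/2$ on its range. With $B:=\widetilde K_n+n$ we thus have $\widetilde K_n-z\ge B/4$ on that range. Writing $\phi_n:=\Pi^{(n)}\phi$ and using Proposition~\ref{prop-comp}, we find
$$
\tfrac14B[\phi_n]\le\SP{\phi_n}{(\widetilde K_n-z)\phi}\le\rho\,\|\phi_n\|+\epsilon(n)\,B[\phi_n]^{1/2}B[\phi]^{1/2}.
$$
The same proposition gives $B[\phi]\le2(K[\phi]+n)\le Cn$. Since $B\ge n$, it follows that $\|\phi_n\|\le C\epsilon(n)+C\rho/n$. Now (i) and (ii) follow from $\|(1-P_\Omega)\phi\|^2\le\sum_n\|\phi_n\|^2$ and \eqref{eps}.

By \eqref{parity}, $K_m^>(\V{0})$ commutes with $\mathcal{P}$. Vectors with $\mathcal{P}\phi=-\phi$ have no vacuum component. By (ii) they cannot form a Weyl sequence for any $z\le m/4$. This proves (iii).
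\end{proof}

\section{The mass shell}\label{sec-shell}

\subsection{Outline of the proof}

\noindent
We abbreviate
\begin{gather*}
F(\PP):=E(\PP)-\Sigma\,,\qquad F_m(\PP):=\inf\spec K_m^>(\PP)\,,\\
G_m(\PP):=\inf_{\QQ\in\RR^3}\big\{F_m(\QQ)+|\PP-\QQ|\big\}\,.
\end{gather*}
All three functions are non-negative. By \eqref{split} and $|\p_f^<|\le H_f^<$ we have $K_m(\PP)\ge G_m(\PP)$. Hence \eqref{comp-P} with $m'=0$ implies
\begin{equation}\label{reduce}
(1-\epsilon(m))\,G_m(\PP)-\epsilon(m)\,m\le F(\PP)\le(1+\epsilon(m))\,F_m(\PP)+\epsilon(m)\,m\,.
\end{equation}
We first choose $m$ of order $\J{\PP}$ and obtain Theorem~\ref{thm-shell} up to an additive error. This error is then removed by an induction in which $|\PP|$ tends to zero. The first step uses the following result, which is proved in Section~\ref{sec-zero}.

\begin{proposition}[{\bf Approximate zero modes}]\label{prop-zero}
For every $m\ge1$, there is a linear map $X:\CC^2\to\CC^2\otimes\Fock_m^>$ with range in $\dom(D_m(\V{0}))$ such that, for all $\varsigma\in\CC^2$,
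$$
\|X\varsigma-\varsigma\otimes\Omega\|\le C\beta\,|\varsigma|\,,\qquad\|D_m(\V{0})X\varsigma\|\le Ce\,\ell^{1/2}\,|\varsigma|\,.
$$
\end{proposition}

\noindent
By comparison, $\|D_m(\V{0})\,\varsigma\otimes\Omega\|$ is of order $e\Lambda|\varsigma|$ when $m\le\Lambda/2$.

\subsection{Large momenta}

\begin{lemma}\label{le-large}
Let $1\le m\le\Lambda_*$ and $|\QQ|\le m$. Then
$$
F_m(\QQ)\ge\min\{m/4\,,\,t(\QQ)-Ce\ell\,m\}\,.
$$
\end{lemma}

\begin{proof}
We drop the index of $D_m$ and put $T_\QQ:=\J{D(\QQ)}$ and $b:=\J{\QQ}\le2m$. Suppose that $z:=F_m(\QQ)<m/4$. Pick a normalized $\phi$ with $\|(K_m^>(\QQ)-z)\phi\|\le e$. Since $K_m^>(\V{0})\ge0$,
\begin{equation}\label{large0}
z+e\ge t(\QQ)+\mathcal{Y}[\phi]\,,\qquad\mathcal{Y}:=(T_\QQ-b)-(T_{\V{0}}-1)\,.
\end{equation}
Write $P_\Omega\phi=\varsigma\otimes\Omega$, $\zeta:=X\varsigma$, and $\phi':=\phi-\zeta$. By Lemma~\ref{le-photon}(ii) and Proposition~\ref{prop-zero}, $\|\phi'\|\le C\beta$ and
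$$
\|(T_{\V{0}}-1)\zeta\|\le\|D(\V{0})\zeta\|\le Ce\ell^{1/2}.
$$

If $\vs\cdot\QQ\,\varsigma_\pm=\pm|\QQ|\,\varsigma_\pm$ and $|\varsigma_\pm|\le1$, then $\|(D(\QQ)\mp|\QQ|)X\varsigma_\pm\|\le C\beta b$. The function $\J{\cdot}$ is even and has Lipschitz constant one. Decomposing $\varsigma=\varsigma_++\varsigma_-$, we conclude that $\|(T_\QQ-b)\zeta\|\le C\beta b$. Next,
$$
2b\,(T_\QQ-b)[\zeta]=\|D(\QQ)\zeta\|^2-\QQ^2\|\zeta\|^2-\|(T_\QQ-b)\zeta\|^2,
$$
where $D(\QQ)\zeta=\vs\cdot\QQ\,\zeta+D(\V{0})\zeta$ and $\|\vs\cdot\QQ\,\zeta\|=|\QQ|\,\|\zeta\|$. Altogether,
\begin{equation}\label{large1}
\mathcal{Y}[\zeta]+2\Re\SP{\phi'}{\mathcal{Y}\zeta}\ge-Ce\ell^{1/2}-C\beta^2m\,.
\end{equation}

It remains to bound $\mathcal{Y}[\phi']$. Since $\V{A}_{\Lambda_*}=\V{0}$, we have $\Sigma_{\Lambda_*}=1$, and Proposition~\ref{prop-comp} gives $\Sigma_m\le C\Lambda_*$. Hence $T_\QQ[\phi]\le\Sigma_m+z+e\le C\Lambda_*$. Also $T_\QQ[\zeta]\le Cm$, so that $T_\QQ[\phi']\le C\Lambda_*$. We apply \eqref{exp1} and \eqref{exp2} with $D=D(\QQ)$, $W=-\vs\cdot\QQ$, and $Y=\Lambda_*^2$, and obtain
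\begin{equation}\label{large2}
|\mathcal{Y}[\phi']|\le Cm\,\big(\ell\beta^2+\beta\Lambda_*^{-1/2}\big)\,.
\end{equation}
Both $\ell\beta^2=\kappa e\ell$ and $\beta\Lambda_*^{-1/2}$ are at most $e\ell$. The assertion follows from \eqref{large0}--\eqref{large2}.
\end{proof}

\begin{proposition}\label{prop-large}
For all $\PP\in\RR^3$,
$$
F(\PP)\ge t(\PP)-C\kappa\,\J{\PP}/\ln^2(2+|\PP|)\,.
$$
\end{proposition}

\begin{proof}
Let $m:=4\J{\PP}$. The function $t$ has Lipschitz constant one. If $m\ge\Lambda_*$, then $\V{A}_m=\V{0}$ and $F_m\ge t$, whence $G_m(\PP)\ge t(\PP)$.

If $m<\Lambda_*$, then $G_m(\PP)\ge t(\PP)-Ce\ell m$. Indeed, for $|\QQ|>m$ we have $|\PP-\QQ|\ge t(\PP)$, and for $|\QQ|\le m$ we use Lemma~\ref{le-large} and $m/4\ge t(\PP)$. In this case $e\ell\le C\kappa/\ln^2(2+|\PP|)$.

In both cases we conclude by means of \eqref{reduce} and \eqref{eps}.
\end{proof}

\subsection{Small momenta}

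\noindent
From an almost minimizing vector at momentum $\QQ$ we build a trial vector for $2\QQ$ by doubling its odd part.

\begin{lemma}\label{le-double}
Let $m>0$, $|\QQ|\le1$, and $F_m(\QQ)\le\QQ^2$. Then
$$
F_m(2\QQ)\le4F_m(\QQ)+C|\QQ|^3+C|\QQ|^4/m\,.
$$
\end{lemma}

\begin{proof}
Write $K(\QQ):=K_m^>(\QQ)$. By \eqref{exp3},
\begin{equation}\label{taylor}
K(s\QQ)=K(\V{0})+s\,J_1+s^2Z_2+O(|\QQ|^3)\,,\qquad|s|\le2\,,
\end{equation}
where $\|Z_2\|\le C\QQ^2$ and the error is estimated in norm. By \eqref{parity}, $J_1$ anti-commutes with $\mathcal{P}$, while $K(\V{0})$ and $Z_2$ commute with it.

Let $\phi$ be normalized and in the form domain. Put $\phi_\pm:=\frac12(1\pm\mathcal{P})\phi$ and $\psi:=\phi_++2\phi_-$, so that $1\le\|\psi\|\le2$. Inserting \eqref{taylor} we find
$$
K(2\QQ)[\psi]=4K(\QQ)[\phi]-3K(\V{0})[\phi_+]+12\,Z_2[\phi_-]+O(|\QQ|^3)\,.
$$
Since $K(\V{0})\ge0$ and $F_m\ge0$, this implies
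$$
F_m(2\QQ)\le4K(\QQ)[\phi]+C\QQ^2\|\phi_-\|^2+C|\QQ|^3.
$$
Moreover, \eqref{taylor} and $K(2\QQ)\ge0$ give $K(\V{0})\le2K(\QQ)+C\QQ^2$. By Lemma~\ref{le-photon}(iii) we thus have
$$
(m/4)\,\|\phi_-\|^2\le K(\V{0})[\phi]\le2K(\QQ)[\phi]+C\QQ^2.
$$
Now let $K(\QQ)[\phi]$ tend to $F_m(\QQ)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-shell}]
Let $r_0:=\kappa^{2/5}\le1/3$ and $r_n:=(2/3)^nr_0$. For $|\PP|\ge r_0$ we have $\J{\PP}\le Cr_0^{-2}\,t(\PP)$, and the assertion follows from Proposition~\ref{prop-large}. Define
$$
a_n:=\min\Big\{\frac12\,,\ \inf_{r_n\le|\PP|\le3r_0}\frac{F(\PP)}{\PP^2}\Big\}\ge0\,.
$$
By the same proposition, $a_0\ge\frac12-Cr_0^2-C\kappa/r_0^2\ge\frac12-C\kappa^{1/5}$.

Let $r_{n+1}\le r:=|\PP|<r_n$ and $m:=r^{3/2}$. Then $\epsilon(m)\,r^2\le\epsilon(m)\,m\le Cer^{9/4}$. We claim that, for every $\QQ$,
\begin{equation}\label{claim}
F_m(\QQ)+|\PP-\QQ|\ge a_nr^2-Cr^{5/2}-Cer^{9/4}.
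\end{equation}
This is clear if one of the terms on the left is at least $r^2/2$. Otherwise $3r/4\le|\QQ|\le5r/4$, so that $r_n\le2|\QQ|\le3r_0$ and $F_m(\QQ)\le\QQ^2$. Lemma~\ref{le-double} and the upper bound in \eqref{reduce} then give
$$
4F_m(\QQ)\ge F_m(2\QQ)-Cr^{5/2}\ge4a_n\QQ^2-Cr^{5/2}-Cer^{9/4}.
$$
Since $\QQ^2\ge r^2-r^3$, this proves \eqref{claim}.

From \eqref{claim} and the lower bound in \eqref{reduce} we get
$$
a_{n+1}\ge a_n-Cr_n^{1/2}-Cer_n^{1/4}.
$$
Summing over $n$ yields $a_n\ge\frac12-C\kappa^{1/5}$, for all $n$. For $|\PP|\le r_0$ we therefore have $F(\PP)\ge(1-C\kappa^{1/5})\,t(\PP)$, and $t\le C\tau$ in this region.
\end{proof}

\section{Multiplicity of ground states}\label{sec-mult}

\begin{proof}[Proof of Theorems~\ref{thm-mult} and~\ref{thm-binding}]
The unitary $U$ commutes with the Coulomb potential. Theorem~\ref{thm-shell} and the fiber decomposition thus give
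$$
H_\gamma-\Sigma\ge U^*\big(h_\gamma-C\kappa^{1/5}\tau(\p)\big)U\quad\text{on }\core\,.
$$
By Lemma~\ref{le-el} we have $\tau(\p)\le C(h_\gamma-\Eel+\gamma^2)$ and $h_\gamma-\Eel\ge c\gamma^2(1-P_\gamma^{\mathrm{el}})$. For small $\kappa_0$ it follows that
\begin{equation}\label{final}
H_\gamma\ge\Sigma+\Eel-C\kappa^{1/5}\gamma^2+c\,\gamma^2\,U^*(1-P^{\mathrm{el}}_\gamma)\,U\,.
\end{equation}
The right hand side is bounded, so \eqref{final} holds on the whole form domain of $H_\gamma$. As $\gamma^2\le2|\Eel|$, this proves the upper bound in Theorem~\ref{thm-binding}. The lower bound is part of Proposition~\ref{prop-known}.

Let $\phi$ be a normalized ground state. Since $E_\gamma\le\Sigma+\Eel$, the bound \eqref{final} implies $\|(1-P_\gamma^{\mathrm{el}})U\phi\|^2\le C\kappa^{1/5}$. Put $\Pi^0:=P^{\mathrm{el}}_\gamma\otimes1_{\CC^2}\otimes P_\Omega$. Using $P_\Omega U=P_\Omega$ and Lemma~\ref{le-photon}(i) we obtain
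$$
\|(1-\Pi^0)\phi\|^2=\|(1-P_\Omega)\phi\|^2+\|P_\Omega(1-P_\gamma^{\mathrm{el}})U\phi\|^2\le C\kappa^{1/5}<1\,.
$$
Hence $\Pi^0$ is injective on the ground state space, whose dimension is therefore at most two. By Proposition~\ref{prop-known} it is exactly two. Finally, the projections $\Pi_\gamma$ and $\Pi^0$ have the same finite rank, so that $\|\Pi_\gamma-\Pi^0\|=\|(1-\Pi^0)\Pi_\gamma\|$. This proves \eqref{eq-proj}.
\end{proof}

\section{Approximate zero modes}\label{sec-zero}

\noindent
In this section we prove Proposition~\ref{prop-zero}. Two universal constants, $M\ge2$ and $C_*$, will be fixed along the way. The constants $c$, $C$, and $C_1$ depend on neither of them, and $C_M$ may depend on $M$. We put $\eta:=C_*e\,\ell^{1/2}$. Since $\eta\ell^2\le C_*\kappa$, we may assume that $C_M\,\eta\ell^2$ is as small as we please.

\subsection{The vector potential as a random field}

\noindent
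Let $\mu_n:=M^{-n}\Lambda_*$, and let $N$ be the least integer with $\mu_N\le1$. Then $N\le C\ell$. For $0\le n<N$, let $\V{B}_n$ be the part of $\V{A}_m$ with $\mu_{n+1}<|\kk|\le\mu_n$. As $m\ge1$, we have $\V{A}_m=\sum_n\V{B}_n$.

The components of all $\V{B}_n(\x)$ commute. In the vacuum state they are distributed as independent, centered, stationary Gaussian fields with smooth, polynomially bounded realizations. We call their joint law $\mathbb{P}$. It is invariant under
\begin{equation}\label{reflect}
\V{B}_n(\x)\longmapsto-\V{B}_n(-\x)\,,\qquad0\le n<N\,.
\end{equation}
The spectral density of $\V{B}_n$ is bounded by $Ce^2/|\kk|$ on its shell. Hence $\mathbb{E}|\V{B}_n(\V{0})|^2\le Ce^2\mu_n^2$, and every element $h=(\V{h}_n)_n$ of the Cameron-Martin space satisfies
\begin{equation}\label{CM}
\|\V{h}_n\|_{L^2}\le Ce\,\mu_{n+1}^{-1/2}\,\|h\|_{\mathrm{CM}}\,.
\end{equation}
We shall use the Gaussian concentration inequality \cite[\S4.5]{Bo}: If a real measurable function $\Phi$ obeys $|\Phi(\V{B}+h)-\Phi(\V{B})|\le b\,\|h\|_{\mathrm{CM}}$, for all $\V{B}$ and $h$, then
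\begin{equation}\label{conc}
\mathbb{P}\big(|\Phi-\mathbb{E}\Phi|>s\big)\le2\exp(-s^2/2b^2)\,,\qquad s>0\,.
\end{equation}

The map $\Phi\mapsto\Phi(\V{B})\Omega$ is an isometry from $L^2(\mathbb{P})$ into $\Fock_m^>$. Let $\chi(\x)$ be a $2\times2$ matrix-valued functional of the fields that commutes with translations and is bounded together with its $\x$-derivatives. Then $\chi(\x)\Omega=e^{-i\p_f\cdot\x}\chi(\V{0})\Omega$. Therefore $X\varsigma:=\chi(\V{0})\,\varsigma\otimes\Omega$ lies in the domains of $\p_f$ and $\V{A}_m(\V{0})$, hence in $\dom(D_m(\V{0}))$, and
\begin{equation}\label{transfer}
D_m(\V{0})X\varsigma=\big(\vs\cdot(\p+\V{A}_m)\chi\big)(\V{0})\,\varsigma\otimes\Omega\,.
\end{equation}
For such stationary fields we write $\|f\|_{\mathbb{P}}^2:=\mathbb{E}|f(\V{0})|^2$, where $|\cdot|$ is the Hilbert-Schmidt norm. It suffices to find $\chi$ with
\begin{equation}\label{goal}
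\|\chi-1\|_\infty\le C_M\,\ell\,\eta\,,\qquad\|\vs\cdot(\p+\V{A}_m)\chi\|_{\mathbb{P}}\le C\eta+Ce\,.
\end{equation}

\subsection{The recursion}

\noindent
Fix an even $\varrho\in C_0^\infty(\{|\kk|<2\},[0,1])$ with $\varrho=1$ on $\{|\kk|\le1\}$, and put $S_\mu:=\varrho(\p/\mu)$. Let $\pi_n$ be the nearest-point projection onto the ball of matrices with $|\cdot|\le\eta\mu_n$. We define
$$
\cT_nf:=S_{2\mu_n}(\pi_n\circ f)\,,\qquad\mathcal{G}_n:=(\vs\cdot\p)^{-1}(1-S_{\mu_{n+1}})\,.
$$
The truncation $\cT_n$ is odd and satisfies
\begin{equation}\label{trunc}
\|\cT_nf\|_\infty\le C\eta\mu_n\,,\qquad\|\cT_nf-\cT_nf'\|_{L^2}\le\|f-f'\|_{L^2}\,.
\end{equation}
Starting from $\chi_0:=1$ and $r_0:=0$ we set, for $0\le n<N$,
\begin{equation}\label{recursion}
\begin{split}
f_n&:=r_n+\cT_n(\vs\cdot\V{B}_n)\,\chi_n\,,\qquad u_n:=-\mathcal{G}_nf_n\,,\qquad\chi_{n+1}:=\chi_n(1+u_n)\,,\\
r_{n+1}&:=\cT_{n+1}(S_{\mu_{n+1}}f_n)+f_nu_n+\sum_{j=1}^3\sigma_j(\chi_n-1)\,p_ju_n\,.
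\end{split}
\end{equation}
Without the truncations, $r_n$ would equal $\vs\cdot(\p+\V{B}_0+\dots+\V{B}_{n-1})\chi_n$. Indeed, put
$$
d_n:=\vs\cdot(\p+\V{B}_0+\dots+\V{B}_{n-1})\chi_n-r_n\,.
$$
The product rule and $\vs\cdot\p\,u_n=S_{\mu_{n+1}}f_n-f_n$ give $d_0=0$ and
\begin{equation}\label{defect}
d_{n+1}=\big(d_n+\{(1-\cT_n)(\vs\cdot\V{B}_n)\}\chi_n\big)(1+u_n)+(1-\cT_{n+1})(S_{\mu_{n+1}}f_n)\,.
\end{equation}

\begin{lemma}\label{le-sup}
For every realization of the fields and all $n$,
\begin{gather*}
\|r_n\|_\infty,\ \|f_n\|_\infty\le C\eta\mu_n\,,\qquad\|\chi_n-1\|_\infty\le C_M\,n\,\eta\,,\\
\|u_n\|_\infty\le C_M\,\eta\,,\qquad\|\nabla u_n\|_\infty\le C_M\,\ell\,\eta\,\mu_n\,.
\end{gather*}
Moreover, all these functions have Fourier support in $\{|\kk|\le C\Lambda_*^2\}$.
\end{lemma}

\begin{proof}
If $\chi_n$ and $r_n$ have Fourier support in a ball of radius $b$, then $\chi_{n+1}$ and $r_{n+1}$ have Fourier support in the ball of radius $2b+8\Lambda_*$. Since $2^N\le2\Lambda_*$, the last assertion follows.

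Decompose $1-S_{\mu_{n+1}}$ into dyadic pieces with frequencies of order $2^j\mu_{n+1}$, $j\ge0$. The kernel of the $j$-th piece of $\mathcal{G}_n$ has $L^1$-norm at most $C2^{-j}/\mu_{n+1}$, and its gradient has $L^1$-norm at most $C$. Only $C_M\ell$ pieces act non-trivially on $f_n$. Thus
$$
\|u_n\|_\infty\le C\|f_n\|_\infty/\mu_{n+1}\,,\qquad\|\nabla u_n\|_\infty\le C_M\,\ell\,\|f_n\|_\infty\,.
$$
We now argue by induction. Assume that $\|r_n\|_\infty$ is at most twice the bound in \eqref{trunc} and that $\|\chi_n-1\|_\infty\le C_Mn\eta\le1$. Then the bounds on $f_n$, $u_n$, $\nabla u_n$, and $\chi_{n+1}$ follow. The last two terms of $r_{n+1}$ are bounded by $C_M\,\eta\ell^2\cdot\eta\mu_{n+1}$. As $C_M\eta\ell^2$ is small, this closes the induction.
\end{proof}

\noindent
The next lemma shows that the truncations are rarely active. The averaged residue $S_{\mu_{n+1}}f_n$ is smaller, by a factor of order $M$, than its deterministic bound suggests.

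\begin{lemma}\label{le-conc}
The constant $M$ can be chosen such that, for all $n$ and $s>0$,
$$
\mathbb{P}\big(|(S_{\mu_{n+1}}f_n)(\V{0})|>s\big)\le C\exp\big(-c\,s^2/(e\mu_{n+1})^2\big)\,.
$$
\end{lemma}

\begin{proof}
Under \eqref{reflect}, $\chi_n(\x)$ and $u_n(\x)$ turn into $\chi_n(-\x)$ and $u_n(-\x)$, while $r_n(\x)$ and $f_n(\x)$ turn into $-r_n(-\x)$ and $-f_n(-\x)$. This follows inductively from \eqref{recursion}. Therefore $\mathbb{E}(S_{\mu_{n+1}}f_n)(\V{0})=0$.

Let $\delta$ denote the change of a functional when the fields are shifted by $h$, and put
$$
\rho_n:=\|\delta r_n\|_{L^2}+\mu_n\|\delta\chi_n\|_{L^2}\,,\qquad\ee_n:=e\,\mu_n^{-1/2}\,\|h\|_{\mathrm{CM}}\,.
$$
By \eqref{CM}, \eqref{trunc}, and Lemma~\ref{le-sup},
$$
\|\delta f_n\|_{L^2}\le C(\rho_n+\ee_{n+1})\,.
$$
Plancherel's theorem shows that $\mu_{n+1}\|\delta u_n\|_{L^2}$ and $\|\nabla\delta u_n\|_{L^2}$ are at most $\|\delta f_n\|_{L^2}$. By Lemma~\ref{le-sup} we may assume that each of
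$$
\|u_n\|_\infty\,,\qquad\|\chi_n-1\|_\infty\,,\qquad\|f_n\|_\infty/\mu_{n+1}\,,\qquad\|\nabla u_n\|_\infty/\mu_n
$$
is at most one. Taking differences in \eqref{recursion} we then obtain
$$
\rho_{n+1}\le C_1\,(\rho_n+\ee_{n+1})\,,\qquad\rho_0=0\,,
$$
with $C_1\ge1$ independent of $M$. We choose $M:=4C_1^2$. Since $\ee_n=M^{-1/2}\ee_{n+1}$, it follows inductively that $\rho_n\le2C_1\ee_n$. Hence $\|\delta f_n\|_{L^2}\le C\ee_{n+1}$ and
$$
|\delta(S_{\mu_{n+1}}f_n)(\V{0})|\le C\mu_{n+1}^{3/2}\,\|\delta f_n\|_{L^2}\le Ce\,\mu_{n+1}\,\|h\|_{\mathrm{CM}}\,.
$$
We conclude by applying \eqref{conc} to the real and imaginary parts of the matrix entries.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-zero}]
Let $f$ be $\vs\cdot\V{B}_n$ or $S_{\mu_n}f_{n-1}$. Then $S_{2\mu_n}f=f$, and $f(\V{0})$ has Gaussian tails on the scale $e\mu_n$; in the second case this is Lemma~\ref{le-conc}. By stationarity and Minkowski's inequality,
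$$
\|(1-\cT_n)f\|_{\mathbb{P}}\le C\,\|f-\pi_n\circ f\|_{\mathbb{P}}\le Ce\mu_n\exp(-c\,\eta^2/e^2)\,.
$$
We fix $C_*$ so large that the exponential is at most $1/\Lambda_*$. By Lemma~\ref{le-sup} we have $\|\chi_n\|_\infty\le C$ and $\prod_n(1+\|u_n\|_\infty)\le2$. So \eqref{defect} gives
$$
\|d_N\|_{\mathbb{P}}\le Ce\sum_{n=0}^N\mu_n/\Lambda_*\le Ce\,.
$$
Moreover, $\|r_N\|_\infty\le C\eta\mu_N\le C\eta$. Thus $\chi:=\chi_N$ satisfies \eqref{goal}. It is bounded and has compact Fourier support, so its derivatives are bounded and \eqref{transfer} applies.
\end{proof}

\appendix

\section{The electronic operator}

\noindent
We need two bounds on $h_\gamma$ that are uniform in $\gamma$. The first one is a logarithmic variant of the improved Kato inequalities of \cite{SSS,Fr}, proved by a Schur test as in \cite{LY}. The second one is a quantitative form of the usual Perron-Frobenius argument in momentum space.

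\begin{lemma}\label{le-el}
Let $\gamma\in(0,2/\pi]$. Then $\Eel:=\inf\spec h_\gamma\le-\gamma^2/2$ is a simple eigenvalue, and
\begin{align}
h_\gamma&\ge c\,\tau(\p)-C\gamma^2,\label{hardy}\\
h_\gamma&\ge\Eel+c\,\gamma^2\,(1-P_\gamma^{\mathrm{el}})\,.\label{gap}
\end{align}
\end{lemma}

\begin{proof}
The bound on $\Eel$ follows from $t(\PP)\le\PP^2/2$. We work in momentum space, on the form core $L^2(\J{\PP}\,d^3\PP)$. There $1/|\x|$ is the convolution with $\Gamma(\PP):=1/(2\pi^2\PP^2)$.

For $\gamma\le1/2$, \eqref{hardy} follows from Kato's inequality, $1/|\x|\le\frac\pi2|\p|$, and from $\frac\pi2\gamma|\PP|\le\frac9{10}t(\PP)+C\gamma^2$. Let $\gamma\ge1/2$. The Cauchy-Schwarz inequality gives $1/|\x|\le(\Gamma*f)(\p)/f(\p)$, for every positive function $f$. We take
$$
f(\PP):=|\PP|^{-2}\,b(\ln|\PP|)\,,\qquad b(s):=(1+\max\{s,0\})^{1/2}.
$$
Integration over the angles yields
$$
\frac2\pi\,\frac{\Gamma*f}{f}(\PP)=|\PP|\,\frac{\nu*b}{b}(\ln|\PP|)\,,\qquad\nu(s):=\frac{2}{\pi^2}\ln\coth\frac{|s|}2\,.
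$$
Here $\nu$ is an even probability density with exponential tails. Hence $\nu*b\le Cb$, and Taylor's formula gives $(\nu*b)(s)\le(1-c/s^2)\,b(s)$, for large $s$. Therefore
$$
\frac{2}{\pi|\x|}\le|\p|-\frac{c\,|\p|}{\ln^2(2+|\p|)}+C\,,
$$
which implies \eqref{hardy}.

We have $\tau(\PP)\ge c\min\{\PP^2,|\PP|^{1/2}\}$. By \eqref{hardy} there is thus a universal $R$ such that $h_\gamma[u]\ge0$ whenever $u$ vanishes on the ball $\mathcal{B}:=\{|\PP|\le R\gamma\}$. We claim that
\begin{equation}\label{codim}
h_\gamma[u]\ge\Eel+c\gamma^2,\qquad\text{if }\|u\|=1\text{ and }\int_{\mathcal{B}}u=0\,.
\end{equation}
By the min-max principle, \eqref{codim} implies the remaining assertions.

To prove \eqref{codim} we may assume that $u$ is real and that $h_\gamma[u]\le-\gamma^2/4$. Put $u_0:=1_{\mathcal{B}}u$ and $u_1:=u-u_0$. Split $\Gamma$ at $|\PP|=s\gamma$, with $s>0$. The inner part has $L^1$-norm $Cs\gamma$ and the outer part has $L^2$-norm $C(s\gamma)^{-1/2}$. Since $h_\gamma[u_1]\ge0$,
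$$
\gamma^2/4\le\gamma\,\SP{\Gamma*u_0}{u_0+2u_1}\le C\gamma\,\big(s\gamma+(s\gamma)^{-1/2}\|u_0\|_{L^1}\big)\,.
$$
A small universal choice of $s$ gives $\|u_0\|_{L^1}\ge c\gamma^{3/2}$. The positive and negative parts $u_\pm$ of $u$ both have integral $\|u_0\|_{L^1}/2$ over $\mathcal{B}$. Consequently,
$$
h_\gamma[u]-\Eel\ge h_\gamma[u]-h_\gamma[\,|u|\,]=4\gamma\,\SP{u_+}{\Gamma*u_-}\ge\frac{c\,\gamma\,\|u_0\|_{L^1}^2}{(R\gamma)^2}\ge c\,\gamma^2.\qedhere
$$
\end{proof}

\end{document}
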